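\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Cg}{C_{\mathrm{glob}}}
\newcommand{\Cl}{C_{\mathrm{loc}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Short proofs of the graph and clustering limits\\
of geometric random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
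Bianchi, De Nicol\`o and Michielan recently obtained five classical random
graph models as limits of the geometric random intersection graph, and found
the corresponding limits of its clustering coefficients. We derive both
theorems from two short lemmas. First, keeping one edge from each group leaves
a graph with independent edges, and the lost edges are controlled by a count of
triples. This yields the total variation bounds and, when applied to three
vertices, the limits of global clustering. Second, the gap between average
local and global clustering is bounded by an expression in the first two
moments of the degree, uniformly in the vertex intensity. The limits of local
clustering then require no further estimate. All the original conclusions are
recovered, some with smaller constants.
\end{abstract}

\noindent\textbf{Keywords:}
geometric random intersection graphs; total variation; coupling; clustering;
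Poisson processes.

\section{Introduction}

In a geometric random intersection graph (GRIG), vertices join groups with
probabilities that decay with distance, and each group turns its members into a
clique. The model thus has features of both intersection graphs and spatial
graphs. Bianchi, De Nicol\`o and Michielan \cite{BDM} showed that each feature
can be switched off by tuning the strength and the range of the memberships.
Their main theorem \cite[Theorem~4.4]{BDM} gives convergence in total variation
on bounded windows, with explicit bounds, to random connection, random
geometric, random intersection, Erd\H os--R\'enyi and complete graphs. Its
companion \cite[Theorem~5.3]{BDM} gives the limits of global and average local
clustering. This paper contains shorter, self-contained proofs of both.

The difficulty in the first theorem is the dependence between edges. In
\cite{BDM} it is removed by splitting the groups according to all possible
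attachment sets, compensating each pair of vertices with an auxiliary Poisson
variable, and estimating a functional of the group sizes. We instead number the
vertices and let each group draw only the edge between its first two members.
The resulting subgraph has independent edges, and each triple of members of a
group costs at most two edges. No auxiliary variables and no formulas for
attachment sets are needed. The constant $2/3$ in the final bounds becomes
$1/2$.

The difficulty in the second theorem is average local clustering, for which the
vertex intensity may vary arbitrarily. The route in \cite{BDM} goes through an
integral formula for a conditional closing probability, a convergence criterion
with three cases, and a proof in each regime that the closing probability and
the neighbourhood mass concentrate. We replace all of these by the inequality
\[
|\Cl-\Cg|\le 2\left(1-\frac{(\E D)^2}{\E[D(D-1)]}\right)^{1/2},
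\]
where $D$ is the degree of a typical vertex. Its proof uses nothing about the
closing probability except that it lies in $[0,1]$, and its right-hand side is
already known once global clustering has been computed. The clique--cycle
transition \cite[Theorem~5.5]{BDM} follows as well.

\paragraph{Relation to earlier work.}
The model is due to Deijfen and Michielan \cite{DM}, and the limit theorems are
due to \cite{BDM}. Comparing a non-spatial intersection graph with the subgraph
generated by its two-member groups goes back to Fill, Scheinerman and
Singer-Cohen \cite{FSS}; see also \cite{Ryb-eq}. Rybarczyk \cite{Ryb-sharp}
kept one edge from every group with at least two members in order to embed an
Erd\H os--R\'enyi graph. Lemma~\ref{lem:tv} is an inhomogeneous version of her
device, with a rule for choosing the edge that makes the loss easy to count.
Finer total variation estimates for the non-spatial model appear in
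\cite{KLN,BBN}. From \cite{BDM} we retain the one-step couplings for the
deterministic and random intersection limits, the use of dominated convergence
for global clustering, and the representation \eqref{eq:weights} of the two
coefficients as weighted averages. These are proved again here, so no result of
\cite{BDM} is assumed. We know of no earlier statement of the inequality above.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} fixes the notation and recalls the standard tools.
Section~\ref{sec:graphs} proves the comparison with independent edges and the
graph limits of Theorem~\ref{thm:graphs}. Section~\ref{sec:clustering} compares
the two clustering coefficients and obtains their limits in
Theorem~\ref{thm:clustering}. Section~\ref{sec:conclusion} closes with an open
problem.

\section{GRIG model and basic tools}\label{sec:model}

This section defines the GRIG and its limiting models, and lists the textbook
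facts on which the proofs rest.

\subsection{The model}

Fix $d\ge1$ and a measurable, radial, non-increasing function
$g:\R^d\to[0,1]$ with $0<\|g\|_1<\infty$. For a strength $\theta\in(0,1]$ and a
range $r>0$, put $h(x):=\theta g(x/r)$. The vertices $V$ and the groups $U$ are
independent homogeneous Poisson processes on $\R^d$ of intensities $\lambda>0$
and $\mu>0$. Given these processes, vertex $v$ joins group $u$ with probability
$h(v-u)$, independently over all pairs. The GRIG $G$ has an edge between any
two vertices with a group in common. Set
\[
f:=g*g,\qquad \beta:=\mu\theta^2r^d,\qquad
\kappa_s:=\mu\theta^sr^d\|g\|_s^s\quad(s=1,2,3).
\]
The function $f$ is continuous, with $f\le f(0)=\|g\|_2^2$ and
$\int f=\|g\|_1^2$. Two vertices at displacement $x$ share a Poisson number of
groups. Its mean $a(x)$ and the edge probability $p(x)$ are
\[
a(x):=\beta f(x/r)\le\beta\|g\|_2^2=\kappa_2,\qquad p(x):=1-e^{-a(x)}.
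\]
When the support of $g$ is bounded, with radius $R$, we write $B$ for the open
ball of radius $2R$ about the origin. Then $B=\{f>0\}$.

The limiting graphs also have vertex process $V$. For measurable symmetric
$\varphi:\R^d\to[0,1]$, the random connection model $G^\varphi$ contains each
edge $\{x,y\}$ independently with probability $\varphi(x-y)$. Taking
$\varphi=\1_B$, $\varphi$ constant, or $\varphi\equiv1$ gives the random
geometric, Erd\H os--R\'enyi, or complete graph. In the random intersection
graph $G_{\mathrm{RIG}}^{(\alpha,g)}$, the groups are Poisson of intensity
$\alpha$, and each vertex joins the group at $u$ independently with probability
$g(u)$. Adjacency again means having a group in common.

\subsection{Poisson processes and couplings}

We use three properties of Poisson processes \cite[Chapters~3--5]{LP}.
Independent marking produces a Poisson process, so the counts of points in
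disjoint classes are independent Poisson variables. A Poisson process of finite
total mass consists, given its size, of independent identically distributed
points. Finally, by the Mecke formula, the sum of a measurable function
$F\ge0$ over ordered $k$-tuples of distinct points of $V$ has mean
$\lambda^k\int F$.

We write $\dtv(X,Y):=\sup_{\mathcal A}|\Prob(X\in\mathcal A)-\Prob(Y\in\mathcal A)|$.
This is at most $\Prob(X\ne Y)$ under any coupling. For random subsets $X,Y$ of
a countable set,
\begin{equation}\label{eq:bits}
\dtv(X,Y)\le\sum_e\bigl|\Prob(e\in X)-\Prob(e\in Y)\bigr|
\end{equation}
holds in two situations. If each of $X$ and $Y$ has independent indicators, use
one uniform variable per element to couple them. If $Y$ is deterministic,
\eqref{eq:bits} is the union bound.

\section{Spatially local convergence}\label{sec:graphs}

We first compare $G$ with $G^\varphi$ at prescribed vertex positions, and then
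average over the vertices in a window. Finite graphs are identified with their
edge sets.

\subsection{One edge per group}

\begin{lemma}[Comparison with independent edges]\label{lem:tv}
Construct $G$ and $G^\varphi$ on distinct prescribed vertices
$v_1,\dots,v_n$. Let $N$ count the pairs $(u,S)$ in which $u$ is a group and
$S$ is a set of three of these vertices, all belonging to $u$. Then
\begin{equation}\label{eq:tv}
\dtv(G,G^\varphi)\le3\,\E N+\sum_{i<j}|p-\varphi|(v_i-v_j).
\end{equation}
The term $3\,\E N$ may be dropped if $\varphi$ is $\{0,1\}$-valued.
\end{lemma}

\begin{proof}
Colour each group having at least two members by the pair formed by its two
lowest-numbered members, and let $H\subseteq G$ be the set of colours that
occur. Different colours are disjoint classes of marked groups, so $H$ has
independent edges.

Let $\{v_j,v_k\}\in G\setminus H$, with $j<k$. A group containing both
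endpoints has some other colour, so it contains a third vertex $v_i$ with
$i<k$. The edge is therefore one of the two edges at the highest-numbered
vertex of a triple counted by $N$. Hence $|G\setminus H|\le2N$. It follows that
$\dtv(G,H)\le\Prob(N\ge1)\le\E N$, while \eqref{eq:bits} gives
\[
\dtv(H,G^\varphi)\le\E|G\setminus H|
+\sum_e\bigl|\Prob(e\in G)-\Prob(e\in G^\varphi)\bigr|.
\]
Adding the two bounds proves \eqref{eq:tv}. For $\{0,1\}$-valued $\varphi$, the
graph $G^\varphi$ is deterministic and \eqref{eq:bits} applies directly to $G$.
\end{proof}

\begin{remark}[Optimality]
The constant $3$ is best possible. Take $n=3$ and $\varphi=p$, with positions
such that $\E N>0$, and let $\mu\downarrow0$ with $h$ fixed. The probability of
having exactly one edge is $\sum_{i<j}a(v_i-v_j)+O(\mu^2)$ in $G^p$. In $G$ it
is smaller by $3\,\E N+O(\mu^2)$, and $\E N$ is proportional to $\mu$.
\end{remark}

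\subsection{Convergence to the limiting models}

For a bounded Borel set $W\subset\R^d$, let $d_W(G')$ be the total variation
distance between the graphs that $G$ and $G'$ induce on $V\cap W$, vertex
positions included. Spatially local convergence to $G'$ means that
$d_W(G')\to0$ for every such $W$. Write
\[
\gamma_W(z):=\int_Wg(x-z)\dd x,\qquad \omega_g(y):=\|g(\cdot-y)-g\|_1.
\]
The next statement is \cite[Theorem~4.4]{BDM}, with $1/2$ in place of $2/3$ in
the first terms of (i) and (iv).

\begin{theorem}[Spatially local limits]\label{thm:graphs}
Fix $\lambda$ and $g$, and let $\theta$ and $r$ depend on $\mu$, where
$\mu\downarrow0$ in (iii) and $\mu\to\infty$ otherwise. For every bounded Borel
set $W$, the following bounds hold and tend to zero.
\begin{enumerate}
\item[(i)] \emph{(Random connection model)} If $r=1$,
$\beta\to c\in(0,\infty)$ and $\varphi=1-e^{-cf}$, then
\[
d_W(G^\varphi)\le\frac{\lambda^3}{2}\mu\theta^3\int\gamma_W^3
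+\frac{\lambda^2}{2}|W|^2\|g\|_2^2\,|\beta-c|,
\qquad\text{and}\quad\int\gamma_W^3\le|W|\,\|g\|_1^3.
\]
\item[(ii)] \emph{(Random geometric graph)} If $r=1$, $\beta\to\infty$, $g$ has
bounded support and $\varphi=\1_B$, then
\[
d_W(G^\varphi)\le\frac{\lambda^2}{2}\iint_{W^2}\1_B(x-y)\,e^{-\beta f(x-y)}\dd x\dd y.
\]
\item[(iii)] \emph{(Random intersection graph)} If $\theta=1$ and
$r=(\alpha/\mu)^{1/d}$ with $\alpha>0$ fixed, then
\[
d_W\bigl(G_{\mathrm{RIG}}^{(\alpha,g)}\bigr)\le\alpha\lambda\int_W\omega_g(x/r)\dd x.
\]
\item[(iv)] \emph{(Erd\H os--R\'enyi graph)} If $r\to\infty$, $\theta\to0$,
$\beta\to c\in(0,\infty)$ and $\varphi\equiv1-e^{-c\|g\|_2^2}$, then
\[
d_W(G^\varphi)\le\frac{\lambda^3}{2}|W|^3\|g\|_1\,\theta\beta
+\frac{\lambda^2}{2}\iint_{W^2}\Bigl|e^{-\beta f((x-y)/r)}-e^{-c\|g\|_2^2}\Bigr|\dd x\dd y.
\]
\item[(v)] \emph{(Complete graph)} If $r\to\infty$, $\beta\to\infty$ and
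$\varphi\equiv1$, then
\[
d_W(G^\varphi)\le\frac{\lambda^2}{2}\iint_{W^2}e^{-\beta f((x-y)/r)}\dd x\dd y.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The graphs share their vertex process, so $d_W$ is at most the mean of the
conditional distance given $V\cap W$. Put $\Gamma(z):=\int_Wh(x-z)\dd x$. By the
Mecke formula, $\E N$ averages to $\frac16\lambda^3\mu\int\Gamma^3$. Thus
Lemma~\ref{lem:tv} gives
\begin{equation}\label{eq:window}
d_W(G^\varphi)\le\frac{\lambda^3\mu}{2}\int\Gamma^3
+\frac{\lambda^2}{2}\iint_{W^2}|p-\varphi|(x-y)\dd x\dd y,
\end{equation}
without the first term in (ii) and (v). This is the stated bound in those two
cases. For (i), insert $\Gamma=\theta\gamma_W$ and
$|p-\varphi|\le|\beta-c|\,\|g\|_2^2$, and note that $\gamma_W\le\|g\|_1$ and
$\int\gamma_W=|W|\,\|g\|_1$. For (iv), insert $\Gamma\le\theta|W|$ and
$\int\Gamma=\theta r^d|W|\,\|g\|_1$. In (i) and (iv) we have $\theta\to0$ with
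$\beta$ bounded, so the first term is $O(\theta\beta)$ and vanishes. In all four
cases $p\to\varphi$ pointwise, so the double integral vanishes by bounded
convergence. The bound in (i) vanishes because also $\beta\to c$.

In (iii), the process $U/r$ has intensity $\alpha$, and we use it as the group
process of the limit. Given $V\cap W$ and $U/r$, both graphs are the same
function of independent memberships, which have probabilities $g(u-v/r)$ in one
model and $g(u)$ in the other. Apply \eqref{eq:bits} to the two sets of
memberships and average over $v$ and $u$ to get the bound. It vanishes because
$r\to\infty$ and $\omega_g(y)\to0$ as $y\to0$.
\end{proof}

\section{Clustering in asymptotic regimes}\label{sec:clustering}

We now bound the gap between the two clustering coefficients, and then read off
their limits from Lemma~\ref{lem:tv} with $n=3$.

Add a vertex at the origin. Let $D$ be its degree and $T$ the number of
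triangles through it. The coefficients studied in \cite{BDM} are
\[
\Cg:=\frac{\E T}{\E\binom D2},\qquad
\Cl:=\E\Bigl[\,T\Big/\binom D2\Bigm|D\ge2\Bigr].
\]
(They are identified there with limits of empirical coefficients over growing
boxes, a fact not needed below.) A triangle is a \emph{clique} triangle if one
group contains all three vertices, and a \emph{cycle} triangle otherwise. A
superscript $\cl$ or $\cyc$ means that only triangles of that kind are counted.

The dilation $x\mapsto x/r$ turns the model into one of range $1$ and
intensities $\lambda r^d$, $\mu r^d$. It preserves $\beta$, the $\kappa_s$ and
all the coefficients. Since $\lambda$ is arbitrary in this section, we may
assume $r=1$.

For vertices at $0,x,y$, let $p_\wedge(x,y)$ be the probability that $x$ and
$y$ are both adjacent to $0$. Let $p_\triangle$, $p_\cl$ and $p_\cyc$ be the
probabilities of a triangle, a clique triangle and a cycle triangle. Denote the
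integrals of these functions over $\R^{2d}$ by $I_\wedge$, $I_\triangle$,
$I_\cl$ and $I_\cyc$, and put $m:=\int p$. By the Mecke formula,
\begin{equation}\label{eq:moments}
\E D=\lambda m,\qquad \E[D(D-1)]=\lambda^2I_\wedge,\qquad
\Cg=\frac{I_\triangle}{I_\wedge},\qquad
\Cg^{\cl}=\frac{I_\cl}{I_\wedge},\qquad \Cg^{\cyc}=\frac{I_\cyc}{I_\wedge}.
\end{equation}
The number of groups containing all of $0,x,y$ is Poisson with mean
\[
\tau(x,y):=\theta\beta A(x,y)\le\min\{a(x),a(y)\},\qquad
A(x,y):=\int g(z)g(z-x)g(z-y)\dd z.
\]
Hence $p_\cl=1-e^{-\tau}$. The origin is adjacent to neither $x$ nor $y$ with
probability $e^{\tau-a(x)-a(y)}$, so inclusion--exclusion gives
\begin{equation}\label{eq:wedge}
p_\wedge=e^{-a(x)-a(y)}\bigl[(e^{a(x)}-1)(e^{a(y)}-1)+e^\tau-1\bigr].
\end{equation}
From $t\le e^t-1\le te^t$ and $a\le\kappa_2$ we obtain
\begin{equation}\label{eq:sandwich}
e^{-2\kappa_2}\bigl(a(x)a(y)+\tau\bigr)\le p_\wedge\le a(x)a(y)+\tau,
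\qquad e^{-\kappa_2}\tau\le p_\cl\le\tau.
\end{equation}
Moreover, Tonelli's theorem gives
\begin{equation}\label{eq:integrals}
\iint\tau=\theta\beta\|g\|_1^3,\qquad
\iint a(x)a(y)=\beta^2\|g\|_1^4=\kappa_1\iint\tau.
\end{equation}
In particular, $m$ and $I_\wedge$ are positive and finite.

\subsection{Local versus global clustering}

\begin{lemma}[Comparison of the two coefficients]\label{lem:gap}
For all values of the parameters,
\[
|\Cl-\Cg|\le2\sqrt{1-m^2/I_\wedge}.
\]
The same bound holds for the clique parts and for the cycle parts.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be generated by the groups and the memberships of the origin.
Mark each vertex of $V$ by the set of groups it joins. Given $\mathcal F$, the
marked neighbours of the origin form a Poisson process of total mass
$Z:=\E[D\mid\mathcal F]$. Given $D$ as well, they are independent samples from
a law that depends only on $\mathcal F$, and their marks determine the edges
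between them. Let $Q\in[0,1]$ be the conditional probability that two such
samples are adjacent, with $Q:=0$ if $Z=0$. Then
$\E[T\mid\mathcal F,D]=Q\binom D2$, and therefore
\begin{equation}\label{eq:weights}
\Cg=\frac{\E[QZ^2]}{\E[Z^2]},\qquad \Cl=\frac{\E[Q\,w(Z)]}{\E[w(Z)]},
\end{equation}
where $w(t)$ is the probability that a Poisson variable of mean $t$ is at least
two:
\[
w(t)=\int_0^tse^{-s}\dd s=t^2\int_0^1se^{-ts}\dd s.
\]

Thus $w(t)$ increases and $w(t)/t^2$ decreases. With $X:=Z/\E Z$ and
$Y:=w(Z)/w(\E Z)$, this says that \emph{$Y$ lies between $1$ and $X^2$}. By
\eqref{eq:weights} we have $\E[(Q-\Cl)Y]=0$, so
\[
|\Cg-\Cl|\;\E X^2=\bigl|\E[(Q-\Cl)(X^2-Y)]\bigr|
\le\E|X^2-1|\le2\sqrt{\E X^2-1}\,\sqrt{\E X^2}.
\]
The last step is Cauchy--Schwarz for $(X-1)(X+1)$, using $\E X=1\le\E X^2$.
Since $\E X^2=I_\wedge/m^2$ by \eqref{eq:moments}, the bound follows. For the
clique or cycle part, let $Q$ be the probability that the two samples form a
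triangle of that kind with the origin.
\end{proof}

\subsection{Limits of the clustering coefficients}

For symmetric $\varphi:\R^d\to[0,1]$ with $0<\int\varphi<\infty$, the
clustering coefficient of $G^\varphi$ is
\[
C(\varphi):=\Bigl(\int\varphi\Bigr)^{-2}\iint\varphi(x)\varphi(y)\varphi(x-y)\dd x\dd y.
\]
The next statement is \cite[Theorem~5.3]{BDM}. There, part (a) has constants
$6$ and $2$ and requires $\kappa_2\le1/4$.

\begin{theorem}[Clustering limits]\label{thm:clustering}
Fix $g$, and let $\lambda,\mu,\theta,r$ vary in any way.
\begin{enumerate}
\item[(a)] One always has
$\bigl|\Cg-(1+\kappa_1)^{-1}\bigr|\le3\kappa_2$ and $\Cg^{\cyc}\le\kappa_2$.
\item[(b)] If $\kappa_1\to\infty$ and $\kappa_2\to\kappa\in(0,\infty)$, then
$\Cg$ and $\Cl$ tend to $C(\varphi)$, with
$\varphi=1-e^{-\kappa f/\|g\|_2^2}$.
\item[(c)] If $g$ has bounded support and $\kappa_2\to\infty$, then $\Cg$ and
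$\Cl$ tend to $C(\varphi)$, with $\varphi=\1_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a)} Put $\rho:=(1+\kappa_1)^{-1}$. Integrating \eqref{eq:sandwich} and
using \eqref{eq:integrals} gives
$e^{-\kappa_2}\rho\le\Cg^{\cl}\le e^{2\kappa_2}\rho$. Both $\rho$ and
$\Cg^{\cl}$ are at most one, so
\[
|\Cg^{\cl}-\rho|\le1-e^{-2\kappa_2}\le2\kappa_2.
\]
A cycle triangle requires the two edges at the origin, together with a group
that contains $x$ and $y$ but not the origin. These events involve disjoint
classes of groups, so they are independent, and the second has probability at
most $a(x-y)\le\kappa_2$. Hence $p_\cyc\le\kappa_2p_\wedge$ and
$\Cg^{\cyc}\le\kappa_2$. Adding the two parts proves (a).

\emph{(b) and (c).} In both cases $p\to\varphi$ pointwise. In (b), $\beta$ is
bounded and $\theta\to0$, since $\theta$ is a constant multiple of
$\kappa_2/\kappa_1$. Thus $\tau\to0$. In (c), $\varphi$ is $\{0,1\}$-valued.
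Lemma~\ref{lem:tv} for the vertices $0,x,y$, where $\E N=\tau(x,y)$, therefore
gives in both cases
\[
p_\wedge(x,y)\to\varphi(x)\varphi(y),\qquad
p_\triangle(x,y)\to\varphi(x)\varphi(y)\varphi(x-y)
\]
for almost all $(x,y)$. The convergence is dominated. In (b) we have
$p\le\beta f$ and $p_\triangle\le p_\wedge\le\beta^2f(x)f(y)+\beta A(x,y)$. In
(c) we have $p\le\1_B$ and $p_\triangle\le p_\wedge\le\1_{B\times B}$. Hence
\[
m\to\int\varphi>0,\qquad I_\wedge\to\Bigl(\int\varphi\Bigr)^2,\qquad
I_\triangle\to C(\varphi)\Bigl(\int\varphi\Bigr)^2.
\]
So $\Cg\to C(\varphi)$ and $m^2/I_\wedge\to1$. By Lemma~\ref{lem:gap}, $\Cl$
has the same limit.
\end{proof}

We also recover \cite[Theorem~5.5]{BDM}, now without fixing the vertex
intensity.

\begin{corollary}[Clique and cycle parts]
In case (c), suppose also that $\kappa_3\to\kappa_\infty\in[0,\infty]$. Then,
with the convention $\infty\cdot0=0$, both $\Cg^{\cl}$ and $\Cl^{\cl}$ tend to
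\[
\sigma:=|B|^{-2}\iint_{B\times B}
\Bigl(1-e^{-\kappa_\infty A(x,y)/\|g\|_3^3}\Bigr)\dd x\dd y,
\]
and both cycle parts tend to $C(\1_B)-\sigma$.
\end{corollary}

\begin{proof}
We have $p_\cl=1-e^{-\kappa_3A/\|g\|_3^3}\le\1_{B\times B}$, so
$I_\cl\to|B|^2\sigma$ by dominated convergence. Since $m^2$ and $I_\wedge$ tend
to $|B|^2$, the clique limits follow from \eqref{eq:moments} and
Lemma~\ref{lem:gap}. The cycle limits follow by subtraction.
\end{proof}

\begin{remark}[Unbounded support]\label{rem:tails}
By \eqref{eq:wedge} and $\tau\le a(y)$, we have
$p_\wedge-p(x)p(y)\le\tau e^{-a(x)}$. Now
$\int\tau\dd y=\theta\|g\|_1a(x)$ and $ae^{-a}\le p$, so
$I_\wedge-m^2\le\|g\|_1m$. Lemma~\ref{lem:gap} then gives
$|\Cl-\Cg|\le2\sqrt{\|g\|_1/m}$. If $g$ has unbounded support, then $f>0$
everywhere, and $\kappa_2\to\infty$ forces $m\to\infty$. Thus $\Cl-\Cg\to0$ as
$\kappa_2\to\infty$ for every kernel.
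\end{remark}

\section{Conclusion and open directions}\label{sec:conclusion}

The limit theorems of \cite{BDM} rest on two elementary facts. The GRIG
contains an independent-edge graph that misses at most two edges per triple of
members of a group. The weight defining local clustering lies, after
normalization, between a constant and the weight defining global clustering.

The influence of the tail of $g$ on clustering, a question raised in
\cite{BDM}, is not settled here. For $\kappa_2\to\infty$,
Remark~\ref{rem:tails} reduces it to the behaviour of the single ratio
$I_\triangle/I_\wedge$, which does not involve the vertex intensity.

\end{document}
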